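\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spl}{\mathfrak{sp}(1)}
\newcommand{\s}{\sigma}
\newcommand{\wh}{\widehat}
\newcommand{\cut}{\overline{M_{h\geq\varepsilon}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Polytopes of quaternionic toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{4m},\psi)$ be a quaternionic toric manifold such that $\psi^m$ is a volume form and $\psi$ vanishes on the orbits of $\Sp(1)^m$. We prove that a tri-moment map identifies the orbit space with a simple convex polytope, and that convexity fails if either hypothesis is dropped. When the stabilizers are products of copies of $\Sp(1)$, the polytopes which occur are exactly the simple generalized permutohedra. We also find the exact condition under which a $4$-plectic form extends to the $4$-plectic cut, and we show that no condition is needed if the form may be changed near the cutting level.
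\end{abstract}
\maketitle

\section{Introduction}

\noindent Three theorems tie symplectic toric manifolds to polytopes. Atiyah \cite{At} and Guillemin and Sternberg \cite{GS} proved that the image of the moment map is a convex polytope. Delzant \cite{Del} determined which polytopes arise. Lerman \cite{Ler} introduced the cut, which on the polytope is a truncation.

Foth \cite{F} proposed a quaternionic version of the theory. The symplectic form is replaced by a closed $4$-form $\psi$, the torus by $G=\Sp(1)^m$, and the moment map by a \emph{tri-moment map} $\s$ with values in $\R^m$. Following Gentili, Gori and Sarfatti \cite{GGS}, we call a closed $4$-form \emph{$4$-plectic} if $v\mapsto\iota_v\psi$ is injective at every point. A \emph{quaternionic toric manifold} is a compact connected $4$-plectic manifold of dimension $4m$ with an effective action of $G$ which preserves $\psi$ and has finite principal isotropy. The paper \cite{GGS} gives a partial counterpart of each of the three theorems above. Our purpose is to strengthen all three.

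\begin{definition}
A quaternionic toric manifold $(M^{4m},\psi)$ is \emph{integrable} if $\psi^m$ vanishes nowhere and the pull-back of $\psi$ to every orbit is zero. It is \emph{spheroidal} if every stabilizer is isomorphic to $\Sp(1)^r$ for some $r\geq0$.
\end{definition}

The symplectic analogues of the two integrability conditions always hold. The condition on $\psi^m$ is Foth's notion of non-degeneracy, and the condition on stabilizers is a standing assumption in \cite{F}.

Theorem 3.2 of \cite{GGS} says that $\s(M)$ is \emph{contained} in the convex hull of a finite set. It assumes that $\psi$ is partitioned strongly non degenerate, together with a differential condition on an associated metric. The first assumption means that at each point $\psi$ is a sum of volume forms on complementary $4$-planes, the $i$-th of which contains the fundamental vectors of the $i$-th factor. For a quaternionic toric manifold this implies integrability, and integrability alone gives full convexity.

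\begin{theorem}\label{A}
Let $(M^{4m},\psi)$ be an integrable quaternionic toric manifold with tri-moment map $\s$. Then $\s(M)$ is a simple convex $m$-dimensional polytope, its vertices are the images of the zeros of $d\s$, and the fibers of $\s$ are the orbits.
\end{theorem}

Whether convexity holds for every $4$-plectic manifold is asked in \cite[Section 3]{GGS}, and for $\psi^m\neq0$ it was announced in \cite[Section 5]{F}. We show that it does not: neither of the two integrability conditions can be omitted. It fails already for the Kraines form on $\HP^3$.

In the opposite direction, Foth \cite[Section 5]{F} asked which polytopes are tri-moment images of manifolds with an open dense orbit of $(\HH^*)^m$. Theorem 5.7 of \cite{GGS} concerns the polytopes obtained from the standard simplex by cuts parallel to its facets, which have at most $2m+2$ facets. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$ and put $e_0=0$. A polytope is a \emph{generalized permutohedron} \cite{P,PRW} if each of its edges is parallel to some $e_i-e_j$ with $0\leq i<j\leq m$.

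\begin{theorem}\label{B}
A subset of $\R^m$ is the image of a tri-moment map of an integrable spheroidal quaternionic toric manifold if and only if it is a simple $m$-dimensional generalized permutohedron. The manifold can be chosen so that the action extends to $(\HH^*)^m$ with an open dense orbit.
\end{theorem}

This class contains the truncated simplices of \cite{GGS}, and also the permutohedra and associahedra. If the conditions on orbits and stabilizers are dropped, every Delzant polytope occurs (Proposition \ref{all}).

Topological quaternionic analogues of the manifolds of Davis and Januszkiewicz \cite{DJ} were introduced by Scott \cite{S} and Hopkinson \cite{Hop}. The $G$-spaces underlying Theorem \ref{B}, and their linear local models, are of the kind studied by Hopkinson. What we add is the $4$-form and the determination of the polytopes. Batakidis and Gkeneralis \cite{BG} consider actions locally modeled on the coordinatewise action on $\HH^m$. They express the existence of a compatible $4$-form through an affine structure on the orbit space and a \v{C}ech cocycle. Here no local model is assumed: the models are derived, and at fixed points they are indexed by arbitrary trees. Further quaternionic toric structures, on products of spheres, were found by Verjovsky \cite{V}.

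Finally, let $\Sp(1)$ act on a $4$-plectic manifold $(M^{4m},\psi)$ with a proper tri-moment map $h$. Let $\varepsilon$ be a regular value such that the action on $Z=h^{-1}(\varepsilon)$ is free, and let $\pi:Z\to B=Z/\Sp(1)$ be the projection. The \emph{cut} $\cut$ is obtained from $M_{h\geq\varepsilon}$ by collapsing $Z$ to $B$. Theorem 1.2 of \cite{GGS} extends $\psi$ to the cut under a horizontality hypothesis on a hypersurface of $M\times\HH$. That hypothesis cannot be met when $Z\neq\emptyset$ (Remark \ref{vac}), and we replace the statement by the following one.

\begin{theorem}\label{C}
With the above notation:
\begin{enumerate}
\item The form $\psi$ on $M_{h>\varepsilon}$ extends smoothly to $\cut$ if and only if $\psi|_Z=\pi^*\chi$ for a form $\chi$ on $B$. The extension is $4$-plectic if and only if $\chi$ is non-degenerate, which is automatic if $\psi^m$ vanishes nowhere.
\item With no assumption on $\psi|_Z$, for every $\delta>0$ there is an $\Sp(1)$-invariant $4$-plectic form on $\cut$ which has tri-moment map $h$ and equals $\psi$ on $M_{h\geq\varepsilon+\delta}$.
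\end{enumerate}
\end{theorem}

We do not claim that the polytope determines the manifold in Theorem \ref{B}, nor that the form in Theorem \ref{C}(2) keeps any further symmetries of $\psi$.

Section 2 derives the basic identities for forms which vanish on orbits. Section 3 gives a local normal form and proves Theorem \ref{A}. Sections 4 and 5 prove Theorems \ref{B} and \ref{C}. The last section contains examples, including the two counterexamples to convexity.

\section{Forms vanishing on the orbits}

\noindent Let $H,X,Y$ be the imaginary units in $\spl=\operatorname{Im}\HH$, so that $[H,X]=2Y$ and cyclically. We write $H_i,X_i,Y_i$ for their copies in the $i$-th summand of $\g=\spl^m$, and $\wh\xi$ for the fundamental vector field of $\xi\in\g$. Let $\nu$ be the bi-invariant $3$-form on $\Sp(1)$ with $\nu(H,X,Y)=1$, and let $\nu_i$ be its pull-back by the $i$-th projection of $G$.

\begin{definition}
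Let $\psi$ be a closed invariant $4$-form on a $G$-manifold $M$. A \emph{tri-moment map} is an invariant map $\s:M\to\R^m$ such that
\[
d\s_i=\psi(\,\cdot\,,\wh H_i,\wh X_i,\wh Y_i),\qquad i=1,\dots,m.
\]
\end{definition}

In polar coordinates the standard volume form of $\HH$ is $\psi_0=d(|z|^4/4)\wedge\nu$, so its tri-moment map is $|z|^4/4$. The sign is opposite to that of \cite{GGS}, which affects none of our statements. The action is always generalized Hamiltonian in the sense of \cite{GGS}, that is, all $\iota_{\wh\xi}\psi$ are exact. Indeed $\iota_{[\wh\xi,\wh\eta]}\psi=d\iota_{\wh\xi}\iota_{\wh\eta}\psi$ and $\g=[\g,\g]$.

For $\lambda\in\R^m$, $S\subseteq\{1,\dots,m\}$ and $\xi\in\g$ we put
\[
\s^\lambda=\langle\lambda,\s\rangle,\qquad e_S=\sum_{i\in S}e_i,\qquad s(\xi)=(|\xi_1|^2,\dots,|\xi_m|^2).
\]
Let $\Xi$ be the $3m$-vector field $\bigwedge_i\wh H_i\wedge\wh X_i\wedge\wh Y_i$. The next lemma uses Lie algebra cohomology, in the spirit of the multi-moment maps of Madsen and Swann \cite{MS}.

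\begin{lemma}\label{id}
Let $\psi$ be a closed invariant $4$-form which vanishes on the orbits and has tri-moment map $\s$.
\begin{enumerate}
\item If $\xi\in\g_p$, then $d\s^{s(\xi)}$ vanishes at $p$.
\item Let $\rho:\spl\to\g$ be a homomorphism, and let $S$ be the set of indices of its non-zero components. Then $d\s^{e_S}=\psi(\,\cdot\,,\wh{\rho H},\wh{\rho X},\wh{\rho Y})$.
\item $\iota_\Xi\psi^m=\pm m!\,d\s_1\wedge\dots\wedge d\s_m$, with a sign depending only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in T_pM$ let $c_w$ be the left-invariant $3$-form on $G$ given by $c_w(\xi,\eta,\zeta)=\psi_p(w,\wh\xi,\wh\eta,\wh\zeta)$. If $\gamma$ is a curve in $M$, the pull-back of $\psi$ by $(t,g)\mapsto g\gamma(t)$ is $dt\wedge c_{\gamma'(t)}$, because $\psi$ vanishes on the orbits. Hence every $c_w$ is closed. The classes of the $\nu_i$ are a basis of $H^3(\g)$, and the differential of a left-invariant $2$-form vanishes on every subalgebra isomorphic to $\spl$. Therefore
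\begin{equation}\label{cw}
c_w=\sum_i d\s_i(w)\,\nu_i+db\qquad\text{for some }b\in\Lambda^2\g^*.
\end{equation}
Automorphisms of $\spl$ preserve $\nu$, so (2) follows.

For (1), after moving $p$ in its orbit we may assume $\xi=\sum a_iH_i$. Then $db(\xi,X_i,Y_i)=-2b(H_i,\xi)$. Since $\wh\xi_p=0$,
\[
0=\sum_i a_i\,c_w(\xi,X_i,Y_i)=\sum_i a_i^2\,d\s_i(w)-2b(\xi,\xi)=d\s^{s(\xi)}(w).
\]

For (3), take a map $\Gamma:\R^m\to M$ with prescribed partial derivatives $w_1,\dots,w_m$ at $0$. Along $y=0$, the pull-back of $\psi$ by $(y,g)\mapsto g\Gamma(y)$ is $\sum_k dy_k\wedge c_{w_k}$ plus terms containing at least two of the $dy_k$. Its $m$-th power is therefore $m!\bigwedge_k(dy_k\wedge c_{w_k})$. Cohomologous left-invariant forms of top degree on $G$ are equal, so \eqref{cw} gives
\[
c_{w_1}\wedge\dots\wedge c_{w_m}=\det\big(d\s_i(w_k)\big)\,\nu_1\wedge\dots\wedge\nu_m.\qedhere
\]
\end{proof}

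Let $W_p\subseteq\R^m$ be the linear span of $s(\g_p)$. It depends only on the orbit type of $p$, and it plays the role which the isotropy algebra plays for a Hamiltonian torus action.

\begin{proposition}\label{rank}
Let $M$ be an integrable quaternionic toric manifold with tri-moment map $\s$, and let $p\in M$. Then $d\s_1\wedge\dots\wedge d\s_m$ vanishes at $p$ to order exactly $\dim G_p$, and
\[
\im d\s_p=W_p^\perp,\qquad \dim W_p=\rank G_p .
\]
\end{proposition}

\begin{proof}
The field $\Xi$ vanishes at $p$ to order at least $\dim G_p$. Take a vector $v$ with finite stabilizer in a linear slice at $p$. At the point $tv$ we have $\Xi=t^{\dim G_p}(\Xi_0+O(t))$, where $\Xi_0\neq0$ is the exterior product of a basis of $T_p(G\cdot p)\oplus\g_pv$. Since $\psi^m$ is a volume form, the first assertion follows from Lemma \ref{id}(3).

Every simple ideal of the compact Lie algebra $\g_p$ embeds in a summand of $\g$. Hence $\g_p\cong\spl^a\oplus\R^b$. The sets $S_1,\dots,S_a$ of indices on which the simple ideals project non-trivially are disjoint, because the ideals commute. A Cartan subalgebra of $\g_p$ is conjugate to a subspace of the span of the $H_i$, and $s$ maps an echelon basis of that subspace to independent vectors. So $\dim W_p\geq a+b$.

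Let $W'=(\im d\s_p)^\perp$. By Lemma \ref{id}(1), $W'\supseteq W_p$. By Lemma \ref{id}(2), the form $d\s^\lambda$ vanishes at $p$ to order at least $3$ for $\lambda=e_{S_1},\dots,e_{S_a}$. Complete these vectors to a basis of $W'$, and then to a basis of $\R^m$. Comparing orders of vanishing gives
\[
3a+(\dim W'-a)\leq\dim G_p=3a+b .
\]
Thus $W'=W_p$, and this space has dimension $a+b$.
\end{proof}

\section{The convexity theorem}

\noindent In this section $M$ is an integrable quaternionic toric manifold with tri-moment map $\s$. By Proposition \ref{rank}, $d\s_p=0$ if and only if $G_p$ has rank $m$. There is no Darboux theorem for $\psi$, but $\s$ has a normal form at these points.

We set $g_0=1$ for $g\in G$. For $i\neq j$ in $\{0,\dots,m\}$, we denote by $\HH_{ij}$ the space $\HH$ with the action $z\mapsto g_izg_j^{-1}$.

\begin{proposition}\label{nf}
Suppose that $d\s_p=0$. The slice representation at $p$ is a sum $N=N_1\oplus\dots\oplus N_m$ of invariant subspaces of dimensions $d_\alpha\in\{2,4\}$, and its orbits are the level sets of $(|z_1|,\dots,|z_m|)$. There are a basis $w_1,\dots,w_m$ of $\R^m$ and an equivariant identification of a neighborhood of $G\cdot p$ with a neighborhood of the zero section of $G\times_{G_p}N$ in which
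\begin{equation}\label{normal}
\s([g,z])=\s(p)+\sum_{\alpha=1}^m|z_\alpha|^{d_\alpha}w_\alpha .
\end{equation}
If $G_p=G$, then every $w_\alpha$ is of the form $e_i-e_j$.
\end{proposition}

\begin{proof}
Normalize $\s(p)=0$. After moving $p$ in its orbit and renumbering the factors, the identity component of $G_p$ is $K\times T$. Here $K$ is the product of the first $a$ factors, and $T$ is the torus of dimension $b=m-a$ generated by the $H_j$ with $j>a$. Thus $\dim N=4a+2b$. Write $N=N'\oplus N^K$, where $N'=\mathfrak kN$.

\emph{Step 1: $T$ acts on $N^K$ with finite kernel.}
For $i\leq a$ the function $\s_i$ vanishes at $p$ to order at least $4$. For $j>a$ let $\phi_j$ be the quadratic part of $\s_j$ on $N$. By Proposition \ref{rank}, $d\phi_{a+1}\wedge\dots\wedge d\phi_m$ is not identically zero.

The $2$-form $\omega_j=\psi_p(\cdot,\cdot,\wh X_j,\wh Y_j)$ on $N$ is $K$-invariant, and $(d\phi_j)_v(w)=\omega_j(w,H_jv)$. Let $\xi,\eta\in\mathfrak k$. Evaluate the identity $\psi(\wh\xi,\wh\eta,\wh X_j,\wh Y_j)=0$ at $tv$, divide by $t^2$ and let $t\to0$. This gives $\omega_j(\xi v,\eta v)=0$, and so by invariance
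\[
\omega_j([\xi,\eta]v,v)=2\,\omega_j(\xi v,\eta v)=0 .
\]
For $\zeta\in\mathfrak k=[\mathfrak k,\mathfrak k]$ the bilinear form $\omega_j(\zeta v,w)$ is symmetric, hence zero. So $N'\subseteq\ker\omega_j$, and $\phi_j$ depends only on the component in $N^K$.

Consequently the $d\phi_j$ are independent at some $v\in N^K$, and $d\s$ has rank at least $b$ at $tv$ for small $t\neq0$. By Proposition \ref{rank} the stabilizer of $tv$ has rank at most $a$. It contains $K$ and the kernel of the action of $T$ on $N^K$, so this kernel is finite. In particular $\dim N^K\geq2b$.

\emph{Step 2: the representation.}
The action on $M$ is effective and $K$ acts trivially on $T_p(G\cdot p)\oplus N^K$. Hence $K$ acts faithfully on $N'$. So $N'$ has $a$ irreducible summands on which the center $\{\pm1\}^a$ acts by independent characters. On such a summand the element $-1$ of some factor, say the $i$-th, acts as $-\mathrm{id}$. Its dimension is therefore at least $4$. If it is $4$, the summand is $\HH$ with the $i$-th factor acting on the left. The other factors then act on the right through a homomorphism to $\Sp(1)$, which is trivial or conjugate to a projection. So the summand is some $\HH_{ij}$.

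Since $\dim N=4a+2b$, all these inequalities are equalities. Hence $N'=N_1\oplus\dots\oplus N_a$, where the $N_\alpha$ are modules $\HH_{ij}$. By the independence of the characters, the pairs $\{i,j\}$ are the edges of a tree on $\{0,\dots,a\}$. Also $N^K=N_{a+1}\oplus\dots\oplus N_m$ is a sum of planes on which $T$ acts with independent weights. The group $K$ is simply transitive on the product of the unit spheres of $N_1,\dots,N_a$, and $T$ is transitive on the product of the unit circles of $N_{a+1},\dots,N_m$.

The group $G_p$ is the product of $K$ and a group commuting with $K$. It therefore preserves $N^K$ and the pairwise inequivalent $K$-modules $N_1,\dots,N_a$. The $\phi_j$ are $b$ independent $G_p$-invariant quadratic forms on $N^K$. They must span the space of $T$-invariant quadratic forms on $N^K$, which has basis $|z_{a+1}|^2,\dots,|z_m|^2$. So $G_p$ preserves every $|z_\alpha|$, and the first assertion is proved.

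\emph{Step 3: the map $\s$.}
Choose a unit vector $n_\alpha\in N_\alpha$, equal to $1\in\HH_{ij}$ if $\alpha\leq a$. Let $R$ be the space of points $\sum r_\alpha n_\alpha$ with $r\in\R^m$. We define vectors $\ell_\alpha$ such that $\s^{\ell_\alpha}|_R$ is divisible by $r_\alpha^{d_\alpha}$.

For $\alpha\leq a$, remove the corresponding edge from the tree. Let $S$ be the component not containing $0$, and put $\ell_\alpha=e_S$. The diagonal $\spl$ in the factors indexed by $S$ annihilates every $n_\beta$ with $\beta\neq\alpha$. So its fundamental fields are divisible by $r_\alpha$ along $R$. By Lemma \ref{id}(2), $d\s^{\ell_\alpha}$ is divisible by $r_\alpha^3$ along $R$, and hence $\s^{\ell_\alpha}|_R$ is divisible by $r_\alpha^4$. The vectors $\ell_1,\dots,\ell_a$ form the basis of $\R^a$ dual to the vectors $e_i-e_j$, where $\{i,j\}$ runs over the edges and $i$ is the end farther from $0$.

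For $\alpha>a$, take a non-zero element of $\mathfrak t$ which annihilates $N_\beta$ for all $\beta>a$, $\beta\neq\alpha$. Add to it an element of $\mathfrak k$ so that the sum $\xi$ also annihilates $n_1,\dots,n_a$, and put $\ell_\alpha=s(\xi)$. By Lemma \ref{id}(1), $d\s^{\ell_\alpha}$ vanishes on $R\cap\{r_\alpha=0\}$. So $\s^{\ell_\alpha}|_R$ is divisible by $r_\alpha^2$.

The quotients are even in each $r_\beta$, hence are smooth functions of $r_1^2,\dots,r_m^2$ \cite{Sch}. Thus near the origin of $N$
\[
\s^{\ell_\alpha}=|z_\alpha|^{d_\alpha}u_\alpha,
\]
with $u_\alpha$ smooth and invariant. For $\alpha>a$ the quadratic part of this identity reads $\sum_{j>a}(\ell_\alpha)_j\phi_j=u_\alpha(0)|z_\alpha|^2$. The left side is not zero, so $u_\alpha(0)\neq0$. It follows that $\ell_{a+1},\dots,\ell_m$ are independent modulo $\R^a$, and so $\ell_1,\dots,\ell_m$ is a basis. For $\alpha\leq a$ we also have $u_\alpha(0)\neq0$, since otherwise $d\s_1\wedge\dots\wedge d\s_m$ would vanish to order greater than $3a+b$.

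The equivariant change of coordinates $z_\alpha\mapsto|u_\alpha|^{1/d_\alpha}z_\alpha$ now gives \eqref{normal}, where $(w_\alpha)$ is, up to signs, the basis dual to $(\ell_\alpha)$.
\end{proof}

The passage from local to global starts with Atiyah's idea \cite{At} of showing that a generic component has only one local maximum.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{normal} and compactness, the zeros of $d\s$ form finitely many orbits, which we call \emph{critical}. Let $A$ be their image and let $P$ be the convex hull of $A$. There are finitely many subspaces $W_p$. Call $\lambda$ \emph{generic} if it lies in none of the proper ones and is orthogonal to none of the vectors $w_\alpha$ attached to the critical orbits. For generic $\lambda$, Proposition \ref{rank} shows that the critical set of $\s^\lambda$ is the union of the critical orbits. Hence $\s(M)\subseteq P$.

Fix a generic $\lambda$. Choose an invariant vector field $V$ with $V\s^\lambda>0$ off the critical orbits, and equal near each of them to the linear field
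\[
\dot z_\alpha=\operatorname{sign}\langle\lambda,w_\alpha\rangle\,z_\alpha .
\]
Every trajectory tends to a critical orbit $O$. If $O$ is a local maximum of $\s^\lambda$, the points tending to $O$ form an open set. Otherwise they form a countable union of submanifolds of codimension at least $2$, because every $d_\alpha\geq2$. Removing the latter sets does not disconnect $M$. So exactly one critical orbit is a local maximum.

Now fix a critical orbit $O$, put $v=\s(O)$, and let $C=v+\sum_\alpha\R_{\geq0}w_\alpha$. For every generic $\lambda$ which is negative on all the $w_\alpha$, the function $\s^\lambda$ attains its maximum exactly on $O$. Hence $\s^{-1}(v)=O$ and $P\subseteq C$. By \eqref{normal}, $\s(M)$ contains a neighborhood of $v$ in $C$. So $P$ is a simple $m$-dimensional polytope with vertex set $A$, and its edges at $v$ have the directions $w_\alpha$.

For $x\in M$ consider the affine space $L_x=\s(x)+\im d\s_x=\s(x)+W_x^\perp$. The flow of an invariant vector field preserves stabilizers, so $L_x$ is constant along its trajectories. Near a critical orbit, \eqref{normal} shows that $L_x$ is the affine hull of a face of $P$. By the flow of $V$, every $L_x$ is the affine hull of a face $F$. Moreover $\s(x)$ lies in the relative interior $F^\circ$. Otherwise some affine function, non-negative on $P$ and non-constant on $F$, would vanish at $\s(x)$, and its composition with $\s$ would have non-zero differential at a minimum.

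Fix a face $F$. We have shown that $\s^{-1}(F^\circ)$ is the set of points $x$ for which $L_x$ is the affine hull of $F$. It is therefore preserved by invariant flows. The composition of $\s$ with the orthogonal projection onto that affine hull is a submersion near $\s^{-1}(F^\circ)$. Using an invariant metric, lift constant vector fields horizontally. Since $\s$ is proper, the flows of the lifts give equivariant bijections between the fibers of $\s$ over any two points of $F^\circ$. Near a vertex $v$ of $F$, these fibers lie close to the orbit $\s^{-1}(v)$, so they are single orbits by Proposition \ref{nf}. Hence the fiber over every point of $P$ is a single orbit.
\end{proof}

\section{From generalized permutohedra to manifolds}

\noindent If the manifold in Theorem \ref{A} is spheroidal, every stabilizer of rank $m$ equals $G$. The last assertion of Proposition \ref{nf} then shows that $\s(M)$ is a generalized permutohedron. This is one half of Theorem \ref{B}. For the other half, fix a simple $m$-dimensional generalized permutohedron $P\subset\R^m$.

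\subsection{Construction of the manifold}
For an ordered pair $\alpha=(i,j)$ put $w_\alpha=e_i-e_j$ and $g_\alpha=g_ig_j^{-1}$. The edges issuing from a vertex $v$ have directions $w_\alpha$, with $\alpha$ in a set $T_v$ of $m$ ordered pairs. These vectors are independent, so $T_v$ is an oriented tree on $\{0,\dots,m\}$ (compare \cite{PRW}). Define affine coordinates $t^v_\alpha$ by
\[
x=v+\sum_{\alpha\in T_v}t^v_\alpha(x)\,w_\alpha .
\]
The facets through $v$ are given by $t^v_\alpha=0$. Let $P_v$ be the complement in $P$ of the other facets. For any $k\neq l$, following the path from $k$ to $l$ in $T_v$ gives
\begin{equation}\label{path}
e_k-e_l=\sum\pm w_\alpha,\qquad g_kg_l^{-1}=\prod g_\alpha^{\pm1},
\end{equation}
with the same edges and signs in both formulas.

For a face $F$, let $G_F$ be the subgroup of $G$ defined by the equations $g_k=g_l$ for all $e_k-e_l$ parallel to $F$. It is isomorphic to a power of $\Sp(1)$. As in \cite{DJ,Hop}, set
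\[
M_P=(P\times G)/\!\sim,\qquad (x,g)\sim(x,gg')\ \text{ for }x\in F^\circ,\ g'\in G_F .
\]
The group $G$ acts on the left, and its stabilizers are the conjugates of the $G_F$. Let $U_v\subset M_P$ be the open set lying over $P_v$.

\begin{lemma}\label{atlas}
The functions $z_\alpha=(4t^v_\alpha)^{1/4}g_\alpha$, $\alpha\in T_v$, are charts $U_v\to\HH^m$ of a smooth structure on $M_P$. The action and the projection $x:M_P\to\R^m$ are smooth.
\end{lemma}

\begin{proof}
By \eqref{path}, the map $g\mapsto(g_\alpha)_{\alpha\in T_v}$ is a diffeomorphism onto $\Sp(1)^m$. Also by \eqref{path}, two points over $x\in P_v$ are equivalent exactly when their $g_\alpha$ agree for all $\alpha$ with $t^v_\alpha(x)>0$. So $z$ is a homeomorphism onto an open subset of $\HH^m$. In this chart the action is linear and $x=v+\frac14\sum|z_\alpha|^4w_\alpha$. The space $M_P$ is compact and connected. It is Hausdorff, because points with the same projection lie in a common chart.

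Let $v'$ be another vertex. Only the facets containing both $v$ and $v'$ meet $P_v\cap P_{v'}$. Suppose that such a facet is given by $t^v_\alpha=0$ and by $t^{v'}_{\alpha'}=0$. The two functions are positive multiples of each other, and $dt^v_\alpha(w_{\alpha'})\in\{0,\pm1\}$ by \eqref{path}. So they are equal. For $\beta=(k,l)\in T_{v'}$, it follows that $\alpha$ occurs in \eqref{path} exactly when $\beta=\alpha'$, and then with sign $+$. Hence on $U_v\cap U_{v'}$ each $\beta\in T_{v'}$ falls in one of two cases.
\begin{itemize}
\item[(i)] We have $t^{v'}_\beta>0$, and $z_\alpha\neq0$ for every edge $\alpha$ of the path from $k$ to $l$ in $T_v$.
\item[(ii)] We have $t^{v'}_\beta=t^v_\alpha$ for one edge $\alpha$ of this path, which has sign $+$, and the coordinates belonging to its other edges do not vanish.
\end{itemize}
In case (i) the coordinate $z_\beta$ of the chart at $v'$ is clearly smooth in the chart at $v$. In case (ii) it equals $az_\alpha b$, where $a$ and $b$ are smooth functions with values in $\Sp(1)$.
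\end{proof}

\subsection{Construction of the form}
Each chart carries the standard form $\psi_v=\sum_\alpha z_\alpha^*\psi_0$. These forms need not agree on the overlaps. We glue them through primitives of their differences which vanish on the orbits.

Let $\theta_i=g_i^{-1}dg_i$, with components $\theta_i^1,\theta_i^2,\theta_i^3$, so that $d\theta_i^1=-2\theta_i^2\wedge\theta_i^3$ and cyclically. Put $\theta_0=0$ and $\nu_0=0$. For $\spl$-valued $1$-forms write $\langle D\wedge D'\rangle=\sum_cD^c\wedge D'^c$, and set
\[
\tau_{ij}=\tfrac12\langle\theta_i\wedge\theta_j\rangle=-\tau_{ji}.
\]
For $u=g_ig_j^{-1}$ we have
\begin{equation}\label{mc}
u^{-1}du=\Ad(g_j)(\theta_i-\theta_j),\qquad du\,u^{-1}=\Ad(g_i)(\theta_i-\theta_j).
\end{equation}
Expanding $u^*\nu=\bigwedge_c(\theta_i^c-\theta_j^c)$ gives the Polyakov--Wiegmann identity \cite{PW}
\[
u^*\nu=\nu_i-\nu_j+d\tau_{ij}.
\]
Hence on the dense open set $P^\circ\times G$
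\begin{equation}\label{psiv}
\psi_v=\sum_{\alpha\in T_v}dt^v_\alpha\wedge g_\alpha^*\nu=\sum_{i=1}^m dx_i\wedge\nu_i-d\gamma_v,\qquad
\gamma_v=\sum_{\alpha\in T_v}dt^v_\alpha\wedge\tau_\alpha .
\end{equation}

\begin{lemma}\label{glue}
The form $\gamma_v-\gamma_{v'}$ extends smoothly to $U_v\cap U_{v'}$.
\end{lemma}

\begin{proof}
For $\beta=(k,l)\in T_{v'}$ let $k=i_0,i_1,\dots,i_n=l$ be the path in $T_v$. From $dt^v_\alpha=\sum_\beta dt^v_\alpha(w_\beta)\,dt^{v'}_\beta$ and \eqref{path} we get
\[
\gamma_v-\gamma_{v'}=\sum_{\beta\in T_{v'}}dt^{v'}_\beta\wedge\kappa_\beta,\qquad
\kappa_\beta=\tau_{i_0i_1}+\dots+\tau_{i_{n-1}i_n}-\tau_{i_0i_n}.
\]
Put $D_r=\theta_{i_{r-1}}-\theta_{i_r}$ and $u_r=g_{i_{r-1}}g_{i_r}^{-1}$. Induction on $n$ gives $2\kappa_\beta=\sum_{r<s}\langle D_r\wedge D_s\rangle$. By \eqref{mc},
\[
2\kappa_\beta=\sum_{r<s}\big\langle u_r^{-1}du_r\wedge\Ad(u_{r+1}\cdots u_{s-1})(du_s\,u_s^{-1})\big\rangle .
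\]
In case (i) of the previous proof all the $u_r$ are smooth on $U_v\cap U_{v'}$. In case (ii) all are smooth except one, $u=z/|z|$, and $dt^{v'}_\beta=\frac12|z|^2\,d|z|^2$. Each term of the sum involves $u$ at most once, through $u^{-1}du$, $du\,u^{-1}$ or $\Ad(u)$. After multiplication by $|z|^2$ these become $\operatorname{Im}(\bar z\,dz)$, $\operatorname{Im}(dz\,\bar z)$ and $y\mapsto zy\bar z$, which are smooth.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Let $(\rho_v)$ be a smooth partition of unity on $P$ subordinate to $(P_v)$. On $P^\circ\times G$ put
\[
\psi=\sum_i dx_i\wedge\nu_i-d\Big(\sum_v\rho_v\gamma_v\Big).
\]
By \eqref{psiv}, $\psi=\psi_v+d\sum_{v'}\rho_{v'}(\gamma_v-\gamma_{v'})$. So by Lemma \ref{glue} it extends to a closed invariant form on $M_P$.

Every term of $\psi$ contains some $dx_i$, so $\psi$ vanishes on the free orbits, and by continuity on all orbits. The terms $d\rho_v\wedge dt^v_\alpha\wedge\tau_\alpha$ and $\rho_v\,dt^v_\alpha\wedge d\tau_\alpha$ have zero contraction with $\wh H_i\wedge\wh X_i\wedge\wh Y_i$. Hence $x$ is a tri-moment map for $\psi$. Both statements also hold for $\psi_v$. Lemma \ref{id}(3), applied to the two forms, gives $\psi^m=\psi_v^m$ wherever $\Xi\neq0$, and therefore on all of $U_v$. Thus $\psi^m$ is a volume form, and in particular $\psi$ is $4$-plectic. So $(M_P,\psi)$ is an integrable spheroidal quaternionic toric manifold with image $P$.

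To extend the action we use Guillemin's potential \cite{G}, $\varphi=\sum_Ft_F\log t_F$. Here $F$ runs over the facets and $t_F$ is the coordinate $t^v_\alpha$ which defines $F$. The vector fields $(\operatorname{Hess}\varphi)^{-1}e_i$ on $P^\circ$ are pointwise independent, and they commute because they are the coordinate fields of $\nabla\varphi$.

In the coordinates $t^v$ the Hessian is $D^{-1}+Q$, where $D=\operatorname{diag}(t^v_\alpha)$ and $Q$ is smooth and positive semidefinite on $P_v$. Its inverse is $D(I+QD)^{-1}$, and $I+QD$ is invertible on $P_v$ because $QD$ has non-negative eigenvalues. So our fields are smooth combinations of the $t^v_\alpha\,\partial/\partial t^v_\alpha$, which are multiples of the Euler fields of the $z_\alpha$. They therefore extend to commuting invariant fields on the compact manifold $M_P$. Their flows, together with $G$, give an action of $\R^m\times G\cong(\HH^*)^m$ having $P^\circ\times G$ as an orbit.
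\end{proof}

\section{The $4$-plectic cut}

\noindent We use the notation of Theorem \ref{C}. As in \cite{GGS}, the cut gets its smooth structure as the quotient of
\[
\Sigma=\{(p,q)\in M\times\HH:\ h(p)-|q|^4/4=\varepsilon\}
\]
by the diagonal action.

\begin{remark}\label{vac}
Theorem 1.2 of \cite{GGS} assumes that $\iota_{\wh\xi}(\psi\oplus\psi_0)$ vanishes on $\Sigma$ for all $\xi$. Pull this form back by the map $M_{h>\varepsilon}\to\Sigma$, $p\mapsto\big(p,(4(h(p)-\varepsilon))^{1/4}\big)$. The second component takes values in a line, so the result is $\iota_{\wh\xi}\psi$. Since $\psi$ is non-degenerate, the action is trivial on $M_{h>\varepsilon}$. This contradicts freeness on $Z$, unless $Z$ is empty.
\end{remark}

Shrinking $\delta$, identify $h^{-1}(\varepsilon-\delta,\varepsilon+\delta)$ equivariantly with $Z\times(-\delta,\delta)$, the last coordinate being $t=h-\varepsilon$. Over a small open set $B'\subseteq B$ write $Z=\Sp(1)\times B'$, with fiber coordinate $u$. The cut is then locally an open subset of $\HH\times B'$, with coordinate $z=(4t)^{1/4}u$, and $B$ is given by $z=0$. Let $\theta^c$ be the components of $u^{-1}du$. The forms $\vartheta^c=|z|^2\theta^c$ are the components of $\operatorname{Im}(\bar z\,dz)$, so they are smooth and vanish at $z=0$.

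\begin{proof}[Proof of Theorem \ref{C}(1)]
As $t\to0^+$, the inclusions of $Z\times\{t\}$ in the cut converge in the $C^1$ topology to $\pi$. So a smooth extension $\Psi$ satisfies $\psi|_Z=\pi^*(\Psi|_B)$.

Conversely, let $\psi|_Z=\pi^*\chi$. The homotopy formula gives $\psi=\pi^*\chi+d(t\beta_t)$, where
\[
t\beta_t=\int_0^t(\iota_{\partial_t}\psi)|_{Z\times\{r\}}\,dr .
\]
Here $\beta_t$ is a smooth family of invariant $3$-forms on $Z$, and $\beta_t(\wh H,\wh X,\wh Y)=1$ because $dh=dt$. Locally, $\beta_t-\nu$ is therefore a sum of products of at most two of the $\theta^c$ with forms on $B'$ depending smoothly on $t$. Since $t=|z|^4/4$, the form $t(\beta_t-\nu)$ is smooth on the cut and vanishes to second order at $z=0$. Moreover $d(t\nu)=\psi_0$. So $\psi$ extends smoothly, and at the points of $B$ the extension is $\psi_0\oplus\chi$. This is non-degenerate if and only if $\chi$ is.

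Finally, at the points of $Z$ we have $\psi^m=m\,\pi^*\chi^{m-1}\wedge dt\wedge\beta_0$. If $\psi^m$ vanishes nowhere, then $\chi^{m-1}$ is a volume form on $B$.
\end{proof}

The construction of the extension did not use that $\psi$ is non-degenerate. For the second part we need a standard general position fact. Let $(s_\gamma)$ be a family of sections of a vector bundle over a manifold $L$, depending affinely on $\gamma$ in a finite-dimensional space $\mathcal V$. Suppose that $\gamma\mapsto s_\gamma(y)$ has rank greater than $\dim L$ for every $y$. Then $s_\gamma$ has no zeros for almost every $\gamma$. Indeed, the zero set in $\mathcal V\times L$ is locally contained in a submanifold of dimension less than $\dim\mathcal V$.

\begin{proof}[Proof of Theorem \ref{C}(2)]
If $m=1$, then $\psi|_Z=0$ and part (1) applies. So let $n=\dim B=4m-4\geq4$. For an invariant $3$-form $\gamma$, pulling back to $\R\times\Sp(1)$ as in Lemma \ref{id} shows that
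\begin{equation}\label{var}
d\gamma(\,\cdot\,,\wh H,\wh X,\wh Y)=d\big(\gamma(\wh H,\wh X,\wh Y)\big).
\end{equation}
Call $\gamma$ \emph{admissible} if it is invariant, has compact support in $\{|t|<\delta\}$, and satisfies $\gamma(\wh H,\wh X,\wh Y)=0$. Adding the differential of an admissible form does not change the tri-moment map.

\emph{Step 1: a closed extension.}
Since $dh$ vanishes on $TZ$, the integral of $\psi|_Z$ along the fibers of $\pi$ is zero. By the Gysin sequence and averaging, $\psi|_Z=\pi^*\chi+d\beta$ with $\beta$ invariant. By \eqref{var}, $\beta(\wh H,\wh X,\wh Y)$ is locally constant. The Chern--Simons form of a connection on $Z$ is invariant, has basic differential, and restricts to a non-zero multiple of $\nu$ on the fibers. Subtracting a locally constant multiple of it and changing $\chi$, we may assume that $\beta(\wh H,\wh X,\wh Y)=0$.

Let $\rho(t)$ be a cut-off function with compact support in $(-\delta,\delta)$, equal to $1$ near $0$. Then $\rho\beta$ is admissible, and $\psi-d(\rho\beta)$ restricts to $\pi^*\chi$ on $Z$. By the proof of (1), it extends to a closed invariant form $\Phi$ on the cut, equal to $\psi_0\oplus\chi$ along $B$.

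\emph{Step 2: non-degeneracy along $B$.}
Consider sums of admissible forms $\gamma=\rho(t)\sum_c\vartheta^c\wedge\alpha_c$, where the $\alpha_c$ are $2$-forms with compact support in some $B'$. Along $B$ we have $d\gamma=\sum_cd\vartheta^c\wedge\alpha_c$, and the three forms $d\vartheta^c$ are independent. The kernel of $\Phi+d\gamma$ at $y\in B$ is an $\Sp(1)$-submodule of $\HH\oplus T_yB$. It does not contain $\HH$, on which the form is $\psi_0$, so it lies in $T_yB$.

For $0\neq v\in T_yB$ the map $\gamma\mapsto\iota_vd\gamma$ has rank at least $3(n-1)$. This exceeds the dimension $2n-1$ of the projectivized tangent bundle of $B$. By compactness, a finite-dimensional space of forms $\gamma$ achieves this rank for all $v$. By general position we may therefore assume that $\Phi$ is non-degenerate along $B$.

\emph{Step 3: non-degeneracy elsewhere.}
The set where $\Phi$ is degenerate is now a compact subset of $\Omega=\{0<t<\delta\}$. Let $C\subset\Omega$ be a compact neighborhood of it. Take $y\in\Omega$ and $0\neq v\in T_y\Omega$. Write $T_y\Omega=\spl\oplus E$, where the first summand is tangent to the orbit and $E$ is chosen so that $v$ lies in one of the two summands.

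If $f$ is an invariant function vanishing at $y$ and $\kappa$ is admissible, then $d(f\kappa)_y=df_y\wedge\kappa_y$. Since the action on $\Omega$ is free, every element of
\[
\big(\Lambda^2\spl^*\otimes\Lambda^2E^*\big)\oplus\big(\spl^*\otimes\Lambda^3E^*\big)
\]
is therefore $d\gamma_y$ for an admissible $\gamma$ supported in $\Omega$. As $\dim E=n+1$, contraction with $v$ on this space has rank at least $2\binom{n+1}2$ if $v\in\spl$, and rank $3n+3\binom n2$ if $v\in E$. Both numbers are at least $n(n+1)$. This exceeds the dimension $2n+7$ of the projectivized tangent bundle of $\Omega$.

By general position, there is a finite-dimensional space of admissible forms in which almost every $\gamma$ makes $\Phi+d\gamma$ non-degenerate on $C$. For small $\gamma$ the form stays non-degenerate outside $C$.
\end{proof}

\section{Examples of quaternionic toric manifolds}

\subsection*{Truncated simplices and permutohedra}
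Put $x_0=1-x_1-\dots-x_m$. The polytopes of \cite[Theorem 5.7]{GGS} are simple polytopes given by inequalities $a_i\leq x_i\leq b_i$, $0\leq i\leq m$. Along an edge only two of the $x_i$ vary, so they are generalized permutohedra. Theorem \ref{B} thus provides forms for these polytopes without any use of cuts. It also applies to all nestohedra \cite{P}. Among them are the associahedron and the permutohedron, the latter with $2^{m+1}-2$ facets.

\subsection*{Arbitrary Delzant polytopes}
The trapezoids of \cite[Remark 4.11]{GGS} have an edge of direction $(l,-1)$ with $l>1$. By Theorem \ref{B} they come from no integrable spheroidal manifold. They do come from quaternionic toric manifolds of another kind.

\begin{proposition}\label{all}
Every Delzant polytope $P\subset\R^m$ is the tri-moment image of a quaternionic toric manifold such that $\psi^m$ vanishes nowhere, the fibers of $\s$ are the orbits, and the action extends to $(\HH^*)^m$ with an open dense orbit.
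\end{proposition}

\begin{proof}
Let $T\subset G$ be the torus generated by the $H_i$. By \cite{Del} there is a symplectic toric $T$-manifold $(X_P,\omega)$ whose moment map $\mu$ has image $P$ and has the $T$-orbits as fibers. We take the sign convention $\iota_{\wh H_i}\omega=-d\mu_i$. On $G\times X_P$ consider the closed forms
\[
\Omega=\omega+d\Big(\sum_i\mu_i\theta_i^1\Big),\qquad\eta=\sum_i\theta_i^2\wedge\theta_i^3 .
\]
The first is Sternberg's coupling form \cite{St}. Both descend to $M=G\times_TX_P$, which has dimension $4m$ and trivial principal isotropy. Put $\psi=\Omega\wedge\eta$.

The tangent space of $M$ is identified with the common kernel of the $\theta_i^1$, and there $\psi^m=\omega^m\wedge\eta^m\neq0$. The only term of $\psi$ containing $\nu_i$ is $d\mu_i\wedge\nu_i$, so $\s=\mu$. Finally, $X_P$ is a toric variety. The subgroup $\R_{>0}^m$ of the complexified torus acts on $M$ through $X_P$ and commutes with $G$, and this gives the open dense orbit.
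\end{proof}

\subsection*{The Kraines form on $\HP^m$}
Let $\psi$ be the $\Sp(m+1)$-invariant $4$-form on $\HP^m$, for which $\psi^m$ is a volume form \cite{K}. Let the $i$-th factor of $G$ multiply the coordinate $q_i$ of $[q_0:\dots:q_m]$ on the left. The function $\s_i$ is also invariant under the group $\Sp(m)$ acting on the other coordinates. By symmetry, after adding constants,
\[
\s_i=f(y_i),\qquad y_i=|q_i|^2\Big/\sum_j|q_j|^2,
\]
with one function $f$ for all $i$ and $f(0)=0$.

On the projective line with coordinates $q_0,q_i$, the form $\psi$ is a non-zero multiple of the volume form of the round unit sphere $S^4$. There $y_i=\sin^2(r/2)$, where $r$ is the distance from a pole. So $d\s_i$ is a constant multiple of $\sin^3r\,dr=8y_i(1-y_i)\,dy_i$. After scaling $\psi$,
\[
f(y)=3y^2-2y^3 .
\]
Let $m\geq3$. The image of $\s$ contains $e_1$, $e_2$ and $e_3$. The function $f$ is increasing on $[0,1]$ and $f(1/3)=7/27<1/3$. A point mapped to $(e_1+e_2+e_3)/3$ would therefore have $y_1+y_2+y_3>1$, which is impossible. So the image is not convex, and the condition on the orbits cannot be removed from Theorem \ref{A}.

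\subsection*{The manifold $\Sp(1)^2\times T^2$}
Let $G=\Sp(1)^2$ act by left translations on $G\times T^2$, and let $y_1,y_2$ be angular coordinates on $T^2$. Put $b_1=\sum_c\theta_1^c\wedge\theta_2^c$ and $b_2=\theta_1^1\wedge\theta_2^1$. The forms $db_1$ and $db_2$ are linearly independent. Moreover $db_1$ has trivial kernel on $\g$, since $\iota_\xi db_1$ restricts to $\sum_c\xi_2^c\,d\theta_1^c$ on the first summand and to $-\sum_c\xi_1^c\,d\theta_2^c$ on the second. Hence the closed invariant form
\[
\psi=dy_1\wedge db_1+dy_2\wedge db_2+\epsilon\big(d(\cos y_1)\wedge\nu_1+d(\sin y_1)\wedge\nu_2\big)
\]
is $4$-plectic for $\epsilon=0$, and so for small $\epsilon>0$. It vanishes on the orbits, and its tri-moment map $\epsilon(\cos y_1,\sin y_1)$ has a circle as its image. Thus the condition on $\psi^m$ cannot be removed from Theorem \ref{A} either.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

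\bibitem{BG} P. Batakidis, I. Gkeneralis, \emph{Tetraplectic structures compatible with local quaternionic toric actions}, arXiv:2506.10148.

\bibitem{DJ} M. W. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{Del} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem{F} P. Foth, \emph{Tetraplectic structures, tri-momentum maps, and quaternionic flag manifolds}, J. Geom. Phys. 41 (2002), 330--343; arXiv:math/0103042.

\bibitem{GGS} G. Gentili, A. Gori, G. Sarfatti, \emph{Quaternionic toric manifolds}, arXiv:1612.03600. Statements are numbered as in the arXiv version.

\bibitem{G} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem{GS} V. Guillemin, S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982), 491--513.

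\bibitem{Hop} J. F. L. Hopkinson, \emph{Quoric manifolds}, Ph.D. thesis, University of Manchester, 2012.

\bibitem{K} V. Y. Kraines, \emph{Topology of quaternionic manifolds}, Trans. Amer. Math. Soc. 122 (1966), 357--367.

\bibitem{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.

\bibitem{MS} T. B. Madsen, A. Swann, \emph{Closed forms and multi-moment maps}, Geom. Dedicata 165 (2013), 25--52.

\bibitem{PW} A. M. Polyakov, P. B. Wiegmann, \emph{Goldstone fields in two dimensions with multivalued actions}, Phys. Lett. B 141 (1984), 223--228.

\bibitem{P} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{PRW} A. Postnikov, V. Reiner, L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. 13 (2008), 207--273.

\bibitem{Sch} G. W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975), 63--68.

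\bibitem{S} R. Scott, \emph{Quaternionic toric varieties}, Duke Math. J. 78 (1995), 373--397.

\bibitem{St} S. Sternberg, \emph{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 5253--5254.

\bibitem{V} A. Verjovsky, \emph{Quaternionic LVM manifolds}, arXiv:2609.26269.

\end{thebibliography}

\end{document}
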